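\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vx}[2]{\langle #1,#2\rangle}

\title{The Exact Threshold for Graph Reachability\\ by Pebble Automata over Infinite Alphabets}
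\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word $w=a_0b_0\cdots a_nb_n$ over an infinite alphabet lists the edges $(a_i,b_i)$ of a directed graph. Let $\cR_m$ consist of the words in which $a_0$ and $b_n$ occur only once and the distance from $a_0$ to $b_n$ is at most $m$. Tan proved that automata with $k$ pebbles can accept $\cR_{2^k-1}$ but not $\cR_{2^{k+1}-2}$.

We close this gap. For every $k\geq 2$,
(i) $\cR_m$ is accepted by a $k$-pebble automaton if and only if $m\leq 2^k-1$;
(ii) if $a_0$ and $b_n$ may recur, the exact threshold is $2^k-3$.
No two distances beyond the threshold can be told apart, even by a two-way alternating automaton that tests arbitrary relations among symbols and Presburger relations among positions. The threshold also stands for nondeterministic automata that use $o(\log N)$ states for inputs of length at most $N$. Extending it to $O(\log N)$ states, or to multiplication of positions, would separate uniform $\NC$ from $\NL$.
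\end{abstract}

\section{Introduction}
\label{s:intro}

Words over an infinite alphabet model sequences of process identifiers, attribute values and other data that cannot be listed in advance. Over a finite alphabet the usual automata and monadic second-order logic all define the same languages. Over an infinite alphabet they come apart, and much of the theory is concerned with comparing them. See~\cite{Segoufin06} for a survey.

On the side of logic, the best known formalisms are two-variable logic~\cite{BDMSS11} and temporal logic with the freeze quantifier~\cite{DL09}. On the side of automata there are two basic models. The \emph{register automata} of Kaminski and Francez~\cite{KF94} remember a bounded number of symbols. The \emph{pebble automata} (PA) of Neven, Schwentick and Vianu~\cite{NSV04} remember a bounded number of positions. Their pebbles form a stack. Only the top pebble moves, and it can compare its position and its symbol with those of the others.

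Tan~\cite{Tan13} measured the power of PA by graph reachability. He read a word as a list of edges, and considered the language $\cR_m$ of words whose first and last symbols occur only once and are joined by a path of length at most $m$. His main theorem says that $k$ pebbles suffice for $\cR_{2^k-1}$ and do not suffice for $\cR_{2^{k+1}-2}$. From it he deduced that the pebble hierarchy is strict, and that PA subsume neither monadic second-order logic nor deterministic register automata. The theorem leaves the range $2^k\leq m\leq 2^{k+1}-3$ undecided, and we know of no later improvement.

In this paper we show that, for every $k\geq 2$, the language $\cR_m$ is accepted with $k$ pebbles if and only if $m\leq 2^k-1$. More precisely, we prove the following.
\begin{enumerate}
\item A property of the distance can be decided with $k$ pebbles if and only if it does not distinguish among the values $2^k,2^k+1,\ldots,\infty$. If the first and last symbols may recur, then $2^k$ is replaced by $2^k-2$.
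\item Nothing changes if the automaton may test arbitrary relations among the pebbled symbols and Presburger relations among the pebbled positions. When the symbols are numbers, it may instead test Presburger relations that mix symbols and positions.
\item To tell distance $2^k$ from $\infty$ on words of length at most $N$, a nondeterministic automaton with $k$ pebbles needs $\Omega(\log N)$ states, and an alternating one needs $\Omega(\log\log N)$.
\item Allowing multiplication in~(2), or improving either bound in~(3) by an unbounded factor for all $k$, would separate uniform $\NC$ from $\NL$.
\end{enumerate}

The idea of the lower bound is as follows. We build words from $m$ blocks, where block $j$ depends on an integer $c_j$, so that the path exists exactly when $c_1+\cdots+c_{m-1}=c_m$. On these words the answer of an automaton is determined by congruences and finitely many linear inequalities. We find the inequalities by eliminating the pebbles one at a time. Each elimination combines two inequalities and accounts for one more block, the one on which the pebble lies. An inequality therefore involves at most $2^k-1$ of the $c_j$ in the end. If $m\geq 2^k$, none of the inequalities can detect the equation.

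\paragraph{Related work.}
The upper bound $2^k-1$ is Tan's implementation of Savitch's algorithm~\cite{Savitch70}. We repeat it in a form that also covers recurring endpoints. The use of many parallel paths, and of a displacement by a multiple of all periods of the automaton, also comes from~\cite{Tan13}. There, two runs are compared directly, on words whose length is an iterated factorial of the number of states. For deterministic automata our words have singly exponential length.

For first-order logic, logarithmic bounds on the quantifier rank of reachability follow from locality. That argument does not apply to PA, since order together with modular counting destroys locality; see Niemist\"o's examples in~\cite{HS16}. Nurmonen~\cite{Nurmonen00} showed that modular counting nevertheless cannot express connectivity of ordered graphs. Ruhl~\cite{Ruhl99} and Schweikardt~\cite{Schweikardt05} proved that reachability and connectivity are not expressible with unary counting and addition. These are inexpressibility results for other logics, and they do not give the threshold.

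Cutting the range of a variable at linearly defined points is the classical method for Presburger arithmetic~\cite{Cooper72}. Roy and Straubing~\cite{RS07} applied it to modular quantifiers, and Krebs and Sreejith~\cite{KS12} to quantifiers over arbitrary finite monoids. Our Claim~\ref{cl:elim} is a statement of this kind. What we add is the parametrized family of graphs and the count of the parameters that survive the elimination. The removal of relations among symbols by Ramsey's theorem is a standard device of database theory~\cite{BL00}.

\paragraph{Organization.}
Section~\ref{s:model} defines the automata and a related logic. Section~\ref{s:graph} determines the threshold. Section~\ref{s:states} treats automata whose number of states grows with the input, and Section~\ref{s:mult} treats multiplication.

\section{Models of computation}
\label{s:model}

Throughout, $\fD$ is an infinite alphabet and $\NN=\{0,1,2,\ldots\}$. For $w\in\fD^*$ we write $w(x)$ for the symbol in position $x\in\{1,\ldots,|w|\}$. Positions $0$ and $|w|+1$ carry the end-markers $\triangleleft,\triangleright\notin\fD$.

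A \emph{Presburger relation} is a relation that is first-order definable in $(\NN,+)$. By Presburger's theorem, it is a Boolean combination of linear inequalities and linear congruences with integer coefficients; see~\cite{Cooper72}. We put $\Lambda(h)=\mathrm{lcm}(1,\ldots,h)$. Chebyshev's estimate gives $\Lambda(h)=2^{O(h)}$, and $\Lambda(h)\geq 2^h$ for $h\geq 7$~\cite{Nair82}.

\subsection{Pebble automata}

As in~\cite{Tan13}, the pebbles are placed in the order $k,k-1,\ldots,1$, and the last one placed is the head. An \emph{$i$-test} is a property of a word $w$ and of positions $x_i,\ldots,x_k$ of the pebbles $i,\ldots,k$.

\begin{definition}
A \emph{two-way alternating $k$-pebble automaton} ($k$-PA) $\A$ consists of:
\begin{enumerate}
\item a finite set $Q$ of states, an initial state $q_0$, a set $F\subseteq Q$ of final states and a set $U\subseteq Q\setminus F$ of universal states;
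\item for each $i\in\{1,\ldots,k\}$, a finite set $\cT_i$ of $i$-tests, which includes the end-marker tests $x_i=0$ and $x_i=|w|+1$;
\item a set of transitions $(i,\tau,q)\to(q',\mathtt{act})$, where $\tau\subseteq\cT_i$, $q,q'\in Q$ and
$\mathtt{act}\in\{\mathtt{left},\mathtt{stay},\mathtt{right},\mathtt{lift},\mathtt{place}\}$.
\end{enumerate}
\end{definition}

A configuration consists of an index $i$, a state $q$ and positions $x_i,\ldots,x_k$. The transition above applies to it if $\tau$ is the set of tests in $\cT_i$ that hold. The automaton then enters $q'$ and moves pebble $i$ as indicated, or lifts it, or places pebble $i-1$ on position $0$. No transition may leave the tape, lift pebble $k$ or place a pebble $0$.

The configurations that \emph{lead to acceptance} form the least set containing every configuration whose state is final, every universal configuration all of whose successors are in the set, and every other configuration that has a successor in the set. A word is accepted if the configuration with $i=k$, state $q_0$ and $x_k=0$ leads to acceptance. The automaton is \emph{nondeterministic} if $U=\emptyset$. It is \emph{deterministic} if, in addition, at most one transition applies to each configuration.

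\begin{definition}
We classify $k$-PA by their tests other than the end-marker tests.
\begin{itemize}
\item In an \emph{ordinary} $k$-PA, each test is $x_i=x_j$ or $w(x_i)=w(x_j)$ for some $j>i$.
\item In a \emph{relational} $k$-PA, each test is either an arbitrary relation applied to $(w(x_i),\ldots,w(x_k))$, or a Presburger relation applied to $(x_i,\ldots,x_k,|w|)$.
\item In an \emph{arithmetic} $k$-PA, $\fD=\NN$ and each test is a Presburger relation applied to
$(x_i,\ldots,x_k,w(x_i),\ldots,w(x_k),|w|)$, with the end-markers read as $0$.
\end{itemize}
A $k$-PA is \emph{extended} if it is relational or arithmetic. We write $\PA_k$ for the class of languages accepted by ordinary $k$-PA.
\end{definition}

Ordinary $k$-PA are the (strong) $k$-PA of~\cite{Tan13}, and they are in particular relational. Our lower bounds handle two-way motion and alternation directly, so we do not need a determinization theorem.

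\subsection{Logic}

Variables range over the positions $1,\ldots,|w|$, and $x\sim y$ means $w(x)=w(y)$. For a regular language $L$ over $\{0,1\}^r$, the formula $\mathsf{Q}_L x\,(\varphi_1,\ldots,\varphi_r)$ says that the truth values of $(\varphi_1,\ldots,\varphi_r)$ at $x=1,\ldots,|w|$ spell a word of $L$. These \emph{regular quantifiers} are the unary monoidal quantifiers of~\cite{BIS90}. They include $\exists$, $\forall$ and modular counting.

Let $\Reg(\sim)$ be the closure of the atoms $x=y$ and $x\sim y$ under Boolean connectives and regular quantifiers. The logic $\Reg(\sim,+,\times)$ also has the atoms $x+y=z$ and $xy=z$. The \emph{rank} of a formula is the nesting depth of its quantifiers. The following is the usual evaluation of formulas by pebbles; compare~\cite{NSV04,Tan13}.

\begin{proposition}
\label{p:logic}
A sentence of rank at most $k$, over any atoms, is evaluated by a deterministic $k$-PA that has these atoms as tests. For a sentence of $\Reg(\sim)$ the automaton can be taken ordinary.
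\end{proposition}

\begin{proof}
Use one pebble for each level of nesting. To evaluate $\mathsf{Q}_Lx\,(\varphi_1,\ldots,\varphi_r)$, move the pebble for $x$ across the word, evaluate $\varphi_1,\ldots,\varphi_r$ recursively at each position, and feed the results to a finite automaton for $L$ kept in the state. For the atoms $=$ and $\sim$ ordinary tests suffice, because the head can record its comparisons with the older pebbles before the next pebble is placed.
\end{proof}

\section{Words as graphs: the exact threshold}
\label{s:graph}

A \emph{graph word} is a nonempty word $w=a_0b_0\cdots a_nb_n$ of even length. Its graph $G_w$ has the symbols of $w$ as vertices and the pairs $(a_i,b_i)$ as edges. Let $d(a,b)\in\NN\cup\{\infty\}$ be the length of a shortest directed path from $a$ to $b$ in $G_w$, and let $\delta(w)=d(a_0,b_n)$. We call $w$ \emph{proper} if $a_0$ and $b_n$ occur only once. For example, $ab\;cd\;bc\;bd\;de$ is proper and has $\delta=3$, while $ab\;ac\;bc$ is not proper and has $\delta=1$.

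For $J\subseteq\NN\cup\{\infty\}$ define
\[
\cR[J]=\{w \mid w \text{ is proper},\ \delta(w)\in J\},\qquad
\hR[J]=\{w \mid w \text{ is a graph word},\ \delta(w)\in J\}.
\]
For $J=\{0,\ldots,m\}$ we write $\cR_m$ and $\hR_m$, and we put $\cR=\cR[\NN]$.

\begin{proposition}
\label{p:upper}
Let $k\geq2$. The languages $\cR_m$ with $m\leq 2^k-1$, and $\hR_m$ with $m\leq 2^k-3$, are defined by sentences of $\Reg(\sim)$ of rank at most $k$. So are the set of graph words and the set of proper words.
\end{proposition}

The proof is in Subsection~\ref{ss:upper}. All our lower bounds rest on the next lemma, in which $\infty-2=\infty$.

\begin{lemma}
\label{l:main}
Let $k\geq1$ and $2^k\leq m<m'\leq\infty$, and let $\A$ be an extended $k$-PA.
\begin{enumerate}
\item There are proper words $w,\overline w$ with $\delta(w)=m$ and $\delta(\overline w)=m'$ on which $\A$ gives the same answer.
\item There are graph words $w,\overline w$ with $\delta(w)=m-2$ and $\delta(\overline w)=m'-2$ on which $\A$ gives the same answer.
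\end{enumerate}
\end{lemma}

The lemma is proved in Subsections~\ref{ss:lower} and~\ref{ss:elim}. We first derive the main theorem from it.

\begin{theorem}
\label{t:main}
For $k\geq2$ and $J\subseteq\NN\cup\{\infty\}$, the following are equivalent.
\begin{enumerate}
\item $\cR[J]\in\PA_k$.
\item $\cR[J]$ is accepted by an extended $k$-PA.
\item $J$ contains all or none of $2^k,2^k+1,\ldots,\infty$.
\end{enumerate}
The same holds for $\hR[J]$, with the list in~(3) starting at $2^k-2$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (2) holds, Lemma~\ref{l:main} with $m=2^k$ shows that each $m'>2^k$ belongs to $J$ exactly when $2^k$ does. This is (3). If (3) holds, then $\cR[J]$ is a Boolean combination of languages from Proposition~\ref{p:upper}, and Proposition~\ref{p:logic} gives (1). For $\hR[J]$, use the second part of the lemma.
\end{proof}

\begin{corollary}
\label{c:threshold}
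For every $k\geq2$,
\[
\cR_m\in\PA_k\iff m\leq 2^k-1,\qquad\qquad \hR_m\in\PA_k\iff m\leq 2^k-3 .
\]
\end{corollary}

In particular, the restriction to proper words, which is adopted in~\cite{Tan13} for convenience, is necessary for the upper bound $2^k-1$.

\begin{corollary}
For $m\geq2$, both the least number of pebbles and the least rank in $\Reg(\sim)$ needed for $\cR_m$ equal $\lceil\log_2(m+1)\rceil$. Neither decreases if the tests of relational PA, or those of arithmetic PA, are allowed. No extended PA accepts $\cR$.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{p:logic} and~\ref{p:upper} with Lemma~\ref{l:main}, applied to the distances $2^k$ and $\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:upper}}
\label{ss:upper}

Being a graph word is a regular condition on the length. A graph word is proper if and only if $\exists y\,(y\neq x\wedge y\sim x)$ fails at the first and the last position $x$. This has rank $2$.

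An \emph{anchor} is a variable or one of the fixed positions $1$, $2$, $|w|-1$, $|w|$. Put $\epsilon_x=0$ if the anchor $x$ is a variable, and $\epsilon_x=1$ otherwise. We show by induction on $i\geq1$ that, whenever
\[
r+\epsilon_x+\epsilon_y\leq 2^i-1,
\]
some formula $\varphi_r(x,y)$ of rank at most $i$ expresses $d(w(x),w(y))\leq r$.

Let $i=1$. If both anchors are variables, then $r\leq1$, and the condition is a regular property of the truth values of $(v\sim x,\ v\sim y)$ for $v=1,\ldots,|w|$. Otherwise $r=0$ and exactly one anchor, say $y$, is a variable. The condition is then the truth value of $v\sim y$ at a fixed position, which is again a regular property.

Let $i\geq2$. The induction hypothesis provides $\varphi_0(x,v)$ and $\varphi_0(v,y)$, and we put $\varphi_0(x,y)=\exists v\,(\varphi_0(x,v)\wedge\varphi_0(v,y))$. For $r\geq1$ we have $r-1+\epsilon_x+\epsilon_y\leq 2(2^{i-1}-1)$. So we can write $r-1=r_1+r_2$ with $r_1,r_2\geq0$ and with $r_1+\epsilon_x$ and $r_2+\epsilon_y$ at most $2^{i-1}-1$. Now $d(w(x),w(y))\leq r$ if and only if either $\varphi_0(x,y)$ holds, or $\varphi_{r_1}(x,v)$ holds at some odd position and $\varphi_{r_2}(v,y)$ holds at the next one. A single regular quantifier over $v$ expresses the second alternative. This completes the induction.

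Take $i=k$ and $r\leq 2^k-3$. The anchors $1$ and $|w|$ give $\hR_r$. A proper word of length $2$ has $\delta(w)=1$. In a longer proper word, every path from the first symbol to the last begins with the first edge and ends with the last edge, so
\[
\delta(w)=2+d\bigl(w(2),w(|w|-1)\bigr).
\]
Thus $\cR_1$ is definable, and the anchors $2$ and $|w|-1$ give $\cR_{r+2}$. \qed

\subsection{Proof of Lemma~\ref{l:main}}
\label{ss:lower}

It is enough to treat arithmetic automata. Indeed, let $\A$ be relational. By Ramsey's theorem there is an injection $\iota:\NN\to\fD$ with the following property. On tuples made of end-markers and symbols $\iota(a)$, the outcome of each symbol test of $\A$ depends only on where the two end-markers occur and on the order type of the numbers $a$. To obtain $\iota$, enumerate a countably infinite subset of $\fD$, colour each increasing $k$-tuple by the outcomes of all symbol tests on all tuples formed from its entries and the end-markers, and take an infinite homogeneous set.

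Order types are Presburger relations. Hence an arithmetic $k$-PA with the same states accepts $w\in\NN^*$ if and only if $\A$ accepts $\iota(w)$. Its tests depend only on the tests of $\A$, and $\iota$ preserves properness and $\delta$.

From now on $\A$ is an arithmetic $k$-PA with $\nu=|Q|$ states, and $m,m'$ are fixed. We first define the words. Claim~\ref{cl:tables} then describes the work of one pebble as a product in a monoid, Claim~\ref{cl:elim} eliminates one such product, and Claim~\ref{cl:main} eliminates all of them.

\paragraph{The words $W(z)$.}
Let $Z$ be the set of integer vectors $z=(n,c_1,\ldots,c_m)$ with all $c_j>0$ and $n>c_1+\cdots+c_m$. The word \emph{parameter} refers to the $c_j$ only, and not to $n$. Let $e=m'-m$ if $m'$ is finite, and $e=0$ otherwise. For $0\leq j\leq m+e$ and $p\geq0$, let $\vx jp$ be the symbol $(m+e+1)p+j$. Different pairs give different symbols. Define
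\begin{align*}
B_1&=\vx00\,\vx1{c_1},\\
B_j&=\prod_{p=0}^{n-1}\vx{j-1}{p}\,\vx{j}{p+c_j}\qquad(1<j<m),\\
B_m&=\vx{m-1}{c_m}\,\vx m0,
\end{align*}
where products denote concatenation. If $m'=\infty$, let $D$ be empty. Otherwise put $v_h=\vx{m+h}{0}$ for $1\leq h<e$ and $v_e=\vx{m-1}{c_m}$, and let $D$ be the detour
\[
D=\Bigl(\prod_{p=0}^{n-1}\vx{m-1}{p}\,v_1\Bigr)\prod_{h=1}^{e-1}v_hv_{h+1}.
\]
Finally, let $W(z)=B_1B_2\cdots B_{m-1}\,D\,B_m$. This word is proper.

The first $m-1$ steps of a path from $\vx00$ are forced, and they lead to $\vx{m-1}{c_1+\cdots+c_{m-1}}$. If this vertex is $\vx{m-1}{c_m}$, one more edge reaches $\vx m0$. Otherwise the path stops there when $m'=\infty$, and has to pass through $v_1,\ldots,v_e$ when $m'$ is finite. Therefore
\begin{equation}
\label{eq:dist}
\delta(W(z))=\begin{cases} m & \text{if } c_1+\cdots+c_{m-1}=c_m,\\ m' &\text{otherwise.}\end{cases}
\end{equation}
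Let $\widehat W(z)$ arise from $W(z)$ by overwriting the first symbol with the second, and the last symbol with the second last. This turns the two outer edges into loops, so $\delta(\widehat W(z))=\delta(W(z))-2$.

\paragraph{The notions of place, offset and owner.}
The word $W(z)$ is a concatenation of \emph{segments}, the list of which does not depend on $z$. A \emph{long} segment is one of the products over $p$ above and has $n$ edges. A \emph{short} segment is any one of the remaining edges. The \emph{owner} of $B_j$ is $c_j$, and the owner of each segment of $D$ is $c_m$.

A \emph{place} is either an end-marker, or a segment together with a choice of ``tail'' or ``head''. A place of the second kind has the owner of its segment. A position is specified by a place and an \emph{offset} $p$, where $0\leq p<n$ in a long segment and $p=0$ elsewhere. Apart from the distances, we use only the following property, which $\widehat W(z)$ shares.
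\begin{itemize}
\item[$(*)$] The length of the word is an affine function of $n$. For a fixed place, the position with offset $p$ is an affine function of $n$ and $p$, and its symbol is an affine function of $p$ and the owner. All coefficients are integers.
\end{itemize}

\paragraph{The notions of behaviour and table.}
Fix a word $w$, an index $i\geq1$ and positions $\mathbf x=(x_{i+1},\ldots,x_k)$. Given $Y\subseteq Q$, stop each branch of the computation as soon as it lifts pebble $i$, and count it as accepting if and only if the state then entered is in $Y$. Let $X_x$ be the set of states that lead to acceptance under this convention when pebble $i$ is the head and lies on $x$. The \emph{behaviour} $\beta_i(w;\mathbf x)$ is the monotone map $Y\mapsto X_0$. Let $\beta_0$ be a constant. Note that $\A$ accepts $w$ if and only if $q_0\in\beta_k(w)(\emptyset)$.

A \emph{table} is a monotone map $g:(2^Q)^4\to2^Q$. A nonempty word $u=g_0\cdots g_r$ of tables defines the equations
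\begin{equation}
\label{eq:system}
X_x=g_x(X_{x-1},X_x,X_{x+1},Y)\qquad(0\leq x\leq r).
\end{equation}
Let $\val(u)$ be the map that sends $Y$ to the value of $X_0$ in the least solution with $X_{-1}=X_{r+1}=\emptyset$. We give the empty word a separate value. The next claim follows the classical analysis of two-way automata~\cite{Shepherdson59,LLS84}. Its second part uses Vardi's idea~\cite{Vardi89} of considering all solutions at once.

\begin{claim}
\label{cl:tables}
\begin{enumerate}
\item $\beta_i(w;\mathbf x)=\val(g_0\cdots g_{|w|+1})$, where the table $g_x$ is determined by $i$, the outcomes of the $i$-tests at $(x,\mathbf x)$, and $\beta_{i-1}(w;x,\mathbf x)$.
\item There is a positive integer $\omega\leq 2^{2^{O(\nu)}}$ such that $\val(vu^{\omega}v')=\val(vu^{2\omega}v')$ for all words $u,v,v'$ of tables.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Given $X^-,X,X^+,Y\subseteq Q$, call a transition with target state $q'$ \emph{good} if $q'$ belongs to
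\[
X^-,\quad X,\quad X^+,\quad Y,\quad\text{or}\quad \beta_{i-1}(w;x,\mathbf x)(X),
\]
according as its action is $\mathtt{left}$, $\mathtt{stay}$, $\mathtt{right}$, $\mathtt{lift}$ or $\mathtt{place}$. Let $g_x(X^-,X,X^+,Y)$ consist of the final states, the universal states all of whose applicable transitions are good, and the other states that have a good applicable transition.

Acceptance is the least solution of a monotone system with one Boolean unknown for each configuration. Such a system can be solved by first taking the least solution for some of the unknowns as a function of the others, and then substituting it~\cite{Bekic84}. Do this for the configurations in which pebble $i-1$ is present. While it is present, pebble $i$ stays on its position $x$, and these configurations are left only by lifting pebble $i-1$. So placing that pebble in state $q'$ receives the value ``$q'\in\beta_{i-1}(w;x,\mathbf x)(X_x)$''. The system that remains is~\eqref{eq:system}.

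(2) Associate with $u=g_0\cdots g_r$ a Boolean matrix $E(u)$ indexed by $(2^Q)^3$. Its entry in row $(X_{-1},X_0,Y)$ and column $(X_r,X_{r+1},Y')$ is $1$ if and only if $Y=Y'$ and some solution of~\eqref{eq:system} takes the indicated values. Then $E(uv)=E(u)E(v)$. Also $E(u)$ determines $\val(u)$, since the least solution is the intersection of all solutions.

Every Boolean $h\times h$ matrix $E$ satisfies
\begin{equation}
\label{eq:matrix}
E^{j+\Lambda(h)}=E^j\qquad\text{for all } j\geq h^2;
\end{equation}
see~\cite{Schwarz70,Kim82}. So we can take $\omega=h^2\Lambda(h)$ with $h=8^{\nu}$.
\end{proof}

Let $\Gamma$ be the set of tables that arise for $\A$ in part~(1), on any word and for any $i$. Identify $u,u'\in\Gamma^*$ if $\val(vuv')=\val(vu'v')$ for all $v,v'\in\Gamma^*$. Let $\cS$ be the quotient monoid. An \emph{exponent} of $\A$ is a positive integer $\omega$ such that $u^{2\omega}=u^{\omega}$ for all $u\in\cS$. Part~(2) shows that exponents exist, and we fix any one of them.

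\paragraph{The notion of invariance.}
A \emph{form} is a homogeneous linear function with integer coefficients. It \emph{involves} the variables whose coefficients are nonzero. Let $\Phi$ be a finite set of forms and $M$ a positive integer. Two integer vectors $y,\overline y$ are \emph{$(\Phi,M)$-equivalent} if
\begin{itemize}
\item $y\equiv\overline y\pmod M$ in every coordinate; and
\item for each $\phi\in\Phi$, the numbers $\phi(y)$ and $\phi(\overline y)$ are equal, or both greater than $M$, or both less than $-M$.
\end{itemize}
A function is \emph{$(\Phi,M)$-invariant} if it takes the same value on any two equivalent vectors of its domain. Invariance is preserved when we enlarge $\Phi$ or replace $M$ by a multiple.

Let $\Phi$ be a finite set of forms in variables $(y,p)$. We define $\Phi^*$ to consist of the forms of $\Phi$ that do not involve $p$, together with all forms $\alpha'\phi-\alpha\phi'$, where $\phi,\phi'\in\Phi$ have nonzero coefficients $\alpha,\alpha'$ at $p$. Thus each member of $\Phi^*$ is a form in $y$ alone, and is a combination of \emph{at most two} members of $\Phi$.

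\begin{claim}
\label{cl:elim}
Let $\Delta$ be a set of integer vectors $y$, one coordinate of which is $n\geq1$. Let
\[
f:\{(y,p)\mid y\in\Delta,\ 0\leq p<n\}\to\cS
\]
be $(\Phi,M)$-invariant, where $\Phi$ contains $p$ and $p-n$. Let $A\geq 1$ be the least common multiple of the nonzero coefficients of $p$ in $\Phi$. Then
\[
f^*(y)=f(y,0)\,f(y,1)\cdots f(y,n-1)
\]
is $(\Phi^*,\,5A^2\omega M)$-invariant on $\Delta$.
\end{claim}

We defer the proof to Subsection~\ref{ss:elim}.

For a tuple $\pi=(\pi_{i+1},\ldots,\pi_k)$ of places, let $\beta_i^{\pi}(z,p_{i+1},\ldots,p_k)$ be the behaviour $\beta_i$ on $W(z)$ when each pebble $h>i$ has place $\pi_h$ and offset $p_h$. Its domain consists of all $z\in Z$ with all legal offsets.

\begin{claim}
\label{cl:main}
For each $i\in\{0,\ldots,k\}$ and each $\pi$, the function $\beta_i^\pi$ is $(\Phi,C\omega^i)$-invariant for some $\Phi$ and $C$ such that every form of $\Phi$ involves at most $2^i-1$ parameters other than the owners of the places in $\pi$. Moreover, $\Phi$ and $C$ depend only on $i,\pi,k,m,m'$ and the tests of $\A$.
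\end{claim}

\begin{proof}
We use induction on $i$. Since $\beta_0$ is constant, for $i=0$ we take $\Phi=\emptyset$ and $C=1$.

Let $i\geq1$, fix $\pi$, and write $y=(z,p_{i+1},\ldots,p_k)$. Call a parameter \emph{new} if it owns no place in $\pi$. By Claim~\ref{cl:tables}, $\beta_i^\pi(y)$ is determined by the product in $\cS$ of the tables at all positions. Split this product into one factor for each segment and each end-marker. It suffices to prove the assertion for each factor, as we can then take the union of the sets $\Phi$ and a common multiple of the constants $C$.

Put pebble $i$ at a place $\pi_i$ with offset $p$. The table there is determined by two things.
\begin{itemize}
\item The first is $\beta_{i-1}^{(\pi_i,\pi)}$. By the induction hypothesis it is invariant, with modulus a constant times $\omega^{i-1}$, for forms that involve at most $2^{i-1}-1$ new parameters besides the owner of $\pi_i$.
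\item The second is the outcome of the $i$-tests. By $(*)$ and Presburger's theorem, each test is a Boolean combination of linear congruences in $(y,p)$ and of inequalities $\phi(y,p)\geq b$, where the form $\phi$ involves no new parameter besides the owner of $\pi_i$. The test is invariant for these forms, with any modulus that is at least every $|b|$ and is divisible by the moduli of the congruences.
\end{itemize}

Consider a segment with owner $c_j$. Let $f(y,p)\in\cS$ be the product of the tables at the tail and the head of its edge with offset $p$. By the above, $f$ is $(\Psi,C'\omega^{i-1})$-invariant for some $\Psi$ and $C'$, where each form of $\Psi$ involves at most $2^{i-1}-1$ new parameters besides $c_j$.

If the segment is short, its factor is $f(y,0)$. Substituting $p=0$ in $\Psi$ gives forms with at most $2^{i-1}\leq2^i-1$ new parameters. The end-markers are handled in the same way.

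If the segment is long, add $p$ and $p-n$ to $\Psi$. These forms involve no parameter. By Claim~\ref{cl:elim}, the factor $f^*$ is $(\Psi^*,5A^2C'\omega^i)$-invariant. Each form of $\Psi^*$ combines at most two forms of $\Psi$, so it involves at most
\[
2(2^{i-1}-1)+1=2^i-1
\]
new parameters, the last summand accounting for $c_j$.

None of these choices of forms and constants depends on the states, the transitions or $\omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
Apply Claim~\ref{cl:main} with $i=k$. The answer of $\A$ on $W(z)$ is a $(\Phi,M)$-invariant function of $z\in Z$, where $M=C\omega^k$ and each form of $\Phi$ involves at most $2^k-1<m$ parameters. We discard the zero form from $\Phi$.

Let $H$ be the hyperplane $c_1+\cdots+c_{m-1}=c_m$ in $\mathbb Q^{m+1}$. Its equation involves all $m$ parameters, so no form of $\Phi$ vanishes identically on $H$. The inequalities that define $Z$ cut out a nonempty relatively open cone in $H$, and finitely many proper subspaces of $H$ cannot cover this cone. After clearing denominators, we obtain $z_0\in Z\cap H$ with $\phi(z_0)\neq0$ for all $\phi\in\Phi$.

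Let $\mathbf e$ be the unit vector of the coordinate $c_m$. Choose an integer $L\geq2$ such that $L\geq|\phi(\mathbf e)|+2$ for all $\phi\in\Phi$, and put
\[
z=MLz_0,\qquad \overline z=M(Lz_0+\mathbf e).
\]
Both vectors lie in $Z$, because at both $n-(c_1+\cdots+c_m)\geq M(L-1)>0$. Both are divisible by $M$. For each $\phi\in\Phi$, the numbers $\phi(z)$ and $\phi(\overline z)$ have the sign of $\phi(z_0)$ and absolute value at least $2M$. Hence $z$ and $\overline z$ are $(\Phi,M)$-equivalent, and $\A$ gives the same answer on $W(z)$ and $W(\overline z)$.

Since $z\in H$ and $\overline z\notin H$, equation~\eqref{eq:dist} gives part~(1). The same argument with $\widehat W$ in place of $W$ gives part~(2).
\end{proof}

\begin{remark}
\label{r:length}
The choice of $z_0$ and $L$ depends only on $\Phi$. So the two words have length $O(\omega^k)$, where the implied constant depends only on $k,m,m'$ and the tests.
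\end{remark}

\begin{remark}
For $m'=\infty$, the words $W(z)$ and $W(\overline z)$ differ in a single position, and their graphs are disjoint unions of paths. Hence the lower bound for $\cR_{2^k}$ also holds when edges are undirected.
\end{remark}

\subsection{Proof of Claim~\ref{cl:elim}}
\label{ss:elim}

Changing the sign of a form does not affect equivalence, so we assume that all coefficients of $p$ in $\Phi$ are nonnegative. Put $M^*=5A^2\omega M$, and let $y,\overline y\in\Delta$ be $(\Phi^*,M^*)$-equivalent. We prove $f^*(y)=f^*(\overline y)$ in three steps.

\paragraph{Step 1: the cuts.}
A \emph{cut} is given by a form $\phi=\alpha p+\lambda(y)\in\Phi$ with $\alpha>0$, and an integer $h$ with $-M\leq h\leq M+1$. Its values at $y$ and at $\overline y$ are
\[
t=\Bigl\lceil\frac{h-\lambda(y)}{\alpha}\Bigr\rceil,\qquad
\overline t=\Bigl\lceil\frac{h-\lambda(\overline y)}{\alpha}\Bigr\rceil .
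\]
We have $\phi(y,p)\geq h$ if and only if $p\geq t$, and likewise for $\overline y$. So the set of cuts with value at most $p$ tells us whether $\phi<-M$, whether $\phi>M$, and otherwise the exact value of $\phi$. Every coordinate of $\overline y-y$ is divisible by $M^*$, and $\alpha$ divides $A$. Hence
\begin{equation}
\label{eq:shift}
t-\overline t=\lambda(\overline y-y)/\alpha\equiv0\pmod{\omega M}.
\end{equation}

\paragraph{Step 2: distances between cuts.}
Consider a second cut, with form $\alpha'p+\lambda'(y)$ and values $t',\overline t'$. We show that
\begin{itemize}
\item[$(\dagger)$] the differences $t'-t$ and $\overline t'-\overline t$ are equal, or else they have the same sign and both have absolute value at least $\omega M$.
\end{itemize}
The form $\rho=\alpha'\lambda-\alpha\lambda'$ belongs to $\Phi^*$. If $\rho(y)=\rho(\overline y)$, then $\lambda(\overline y-y)/\alpha=\lambda'(\overline y-y)/\alpha'$, and the differences are equal by~\eqref{eq:shift}.

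Otherwise $\rho(y)$ and $\rho(\overline y)$ have the same sign and absolute value greater than $M^*$. Both $t+\lambda(y)/\alpha$ and $t'+\lambda'(y)/\alpha'$ lie in $[-M,M+2]$, so
\[
\Bigl|\,t'-t-\frac{\rho(y)}{\alpha\alpha'}\Bigr|\leq 2M+2\leq4M .
\]
As $\alpha\alpha'\leq A^2$, it follows that $t'-t$ has the sign of $\rho(y)$ and absolute value at least $5\omega M-4M\geq\omega M$. The same computation applies at $\overline y$. This proves $(\dagger)$. In particular, the cuts are ordered in the same way at $y$ and at $\overline y$, with the same ties.

\paragraph{Step 3: the products.}
The forms $p$ and $p-n$, with $h=0$, give cuts at the two ends of the range of $p$. Choose cuts whose values $0=t_0<t_1<\cdots<t_r=n$ are all the values of cuts at $y$ in $[0,n]$. By Step~2, $0=\overline t_0<\cdots<\overline t_r=\overline n$ are all the values of cuts at $\overline y$ in $[0,\overline n]$. It is enough to show, for each $j<r$, that the sequences
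\[
\bigl(f(y,p)\bigr)_{t_j\leq p<t_{j+1}}\qquad\text{and}\qquad
\bigl(f(\overline y,p)\bigr)_{\overline t_j\leq p<\overline t_{j+1}}
\]
have the same product.

The set of cuts with value at most $p$ is the same for all arguments in these two sequences. The forms of $\Phi$ that do not involve $p$ belong to $\Phi^*$, and $M$ divides $M^*$. Hence any two of these arguments whose last coordinates are congruent modulo $M$ are $(\Phi,M)$-equivalent. Since $t_j\equiv\overline t_j\pmod M$, both sequences have period $M$, and one is a prefix of the other.

If they have the same length, we are done. Otherwise, by $(\dagger)$ and~\eqref{eq:shift}, both lengths are at least $\omega M$, and they are congruent modulo $\omega M$. The products are then $u^av$ and $u^{b}v$, where $u$ is the product over one period, $a,b\geq\omega$ and $a\equiv b\pmod\omega$. They are equal because $u^{2\omega}=u^\omega$. \qed

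\section{PA with a growing number of states}
\label{s:states}

We now allow a different automaton for each bound $N$ on the input length. By Remark~\ref{r:length}, its size is constrained through its exponent. Without alternation, the exponent is much smaller than the one in Claim~\ref{cl:tables}.

\begin{lemma}
\label{l:exponent}
Every nondeterministic $k$-PA with $\nu$ states has $5\nu^2\Lambda(\nu)$ as an exponent.
\end{lemma}

\begin{proof}
Call a table $g$ \emph{disjunctive} if each condition $q\in g(X^-,X,X^+,Y)$ is either always true or a disjunction of conditions of the forms $q'\in X^-$, $q'\in X$, $q'\in X^+$ and $q'\in Y$. For a word $g_0\cdots g_r$ of such tables, the system~\eqref{eq:system} is a directed graph. It has a node $(x,q)$ for each condition $q\in X_x$, with an arc to each disjunct. We distinguish three kinds of \emph{outputs}: the $\nu$ left exits $(-1,q)$, the $\nu$ right exits $(r+1,q)$, and $\nu+1$ terminals, which stand for the conditions $q\in Y$ and for ``true''.

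A node holds in the least solution if and only if it can reach a terminal that holds. By induction on $i$ in Claim~\ref{cl:tables}(1), all tables of a nondeterministic automaton are therefore disjunctive. Moreover, the image of a nonempty word in $\cS$ is determined by which outputs can be reached from each left entry $(0,q)$ and each right entry $(r,q)$.

Fix a nonempty $u\in\Gamma^*$. Let $L_j$ be the reachability relation in $u^j$ from left entries to left exits and terminals. We have $L_j\subseteq L_{j+1}$, since $u^j$ is a prefix of $u^{j+1}$. Writing $u^{j+1}=u\,u^j$ shows that $L_{j+1}$ is a function of $L_j$ that does not depend on $j$. As $|L_j|\leq\nu(2\nu+1)$, the relation $L_j$ is constant for $j\geq j_0=4\nu^2$. So is the symmetric relation $R_j$ from right entries to right exits and terminals.

Let $T_j\subseteq Q\times Q$ be the reachability relation in $u^j$ from left entries to right exits. Split a path at its first visit to each copy of $u$. This gives $T_j=P_1P_2\cdots P_j$, where $P_h$ is the reachability relation in $u^h$ from the left entries of the last copy to the right exits. For $h\geq 2$, the relation $P_h$ is determined by $u$ and $R_{h-1}$. So it equals a fixed relation $P$ for $h>j_0$, and $T_j=T_{j_0}P^{j-j_0}$ for $j\geq j_0$. By~\eqref{eq:matrix}, $T_{j+\Lambda(\nu)}=T_j$ for $j\geq5\nu^2$. The same holds from right to left, and the lemma follows.
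\end{proof}

\begin{theorem}
\label{t:states}
Fix $k\geq1$ and the tests of an extended $k$-PA. Suppose that a $k$-PA with these tests accepts every proper word of length at most $N$ with $\delta=2^k$, and rejects every such word with $\delta=\infty$. Then it has $\Omega(\log\log N)$ states. If it is nondeterministic, it has $\Omega(\log N)$ states.
\end{theorem}

\begin{proof}
As in Subsection~\ref{ss:lower}, we may assume that the automaton is arithmetic. Let it have $\nu$ states and exponent $\omega$. By Lemma~\ref{l:main} and Remark~\ref{r:length}, it gives the same answer on two proper words of length $O(\omega^k)$ with distances $2^k$ and $\infty$. Hence $N=O(\omega^k)$. By Claim~\ref{cl:tables} we can take $\omega\leq2^{2^{O(\nu)}}$. In the nondeterministic case, Lemma~\ref{l:exponent} gives $\omega\leq2^{O(\nu)}$.
\end{proof}

\section{PA with multiplication}
\label{s:mult}

In this section we show that our lower bounds stop where a separation of complexity classes would begin. Here $\NC$ means DLOGTIME-uniform $\NC$. Barrington, Immerman and Straubing~\cite{BIS90} proved that a language over a finite alphabet is in $\NC$ if and only if it is definable with monoidal quantifiers and the arithmetic of positions. See also~\cite{DE25} for the version with unary regular quantifiers.

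\begin{theorem}
\label{t:barrier}
If $\NC=\NL$, then there is a $k$ for which the following hold.
\begin{enumerate}
\item $\cR$ is accepted by a deterministic $k$-PA that tests equality of symbols, and equality, addition and multiplication of positions.
\item For each $N$, some ordinary deterministic $k$-PA with $O(\log N)$ states agrees with $\cR$ on all words of length at most $N$.
\item For each $N$, some ordinary alternating $k$-PA with $O(\log\log N)$ states does so.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Form a graph on the positions of a graph word $w$, with an arc from $x$ to $y$ if $x\sim y$, or if $x$ is odd and $y=x+1$. Then $\delta(w)<\infty$ if and only if $|w|$ is reachable from $1$. By the hypothesis and~\cite{BIS90}, a sentence with regular quantifiers and arithmetic expresses this property of the adjacency matrix, written row by row.

A position of the matrix is a pair of positions of $w$, and arithmetic on pairs is first-order definable from arithmetic on positions; see~\cite{Schweikardt05}. A regular quantifier over pairs amounts to two nested levels of regular quantifiers, the inner of which computes the image of a row in the syntactic monoid. Hence $\cR$ is definable in $\Reg(\sim,+,\times)$, and Proposition~\ref{p:logic} applies.

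(2) We replace the tests of this automaton by subroutines that use a fixed number of further pebbles. One further pebble suffices to compare the positions or the symbols of two older ones. Words shorter than $7$ are handled in the finite control.

Let $K\geq7$ be least with $2^K>N^2$. For $7\leq|w|\leq N$ we have $\Lambda(\min(K,|w|))>|w|^2$. So positions $x,y,z$ satisfy $xy=z$ if and only if every position $q$ satisfies
\begin{equation}
\label{eq:mod}
q>K\quad\text{or}\quad q\text{ divides }T=xy+(q-1)z .
\end{equation}
For addition, use $T=x+y+(q-1)z$. One pebble runs through the values of $q$. For each value, further pebbles execute nested loops, bounded by the pebbles on $x,y,z,q$, with $T$ iterations in all. A constant number of states suffices to go from an iteration to the next one, or to the previous one.

To decide~\eqref{eq:mod}, first compare $q$ with $K$ by counting. If $q\leq K$, keep a counter in $\{0,\ldots,K\}$, initially $0$. In each iteration, if the counter is $0$, reset it to $q$ by walking a new pebble from position $0$ to position $q$; then, in either case, decrease it by one. The counter ends at $0$ if and only if $q$ divides $T$. This takes $O(K)=O(\log N)$ states.

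(3) Regard the test~\eqref{eq:mod} as a computation on two binary registers of $O(\log K)$ bits, both initially $0$. It consists of $q$ steps that increment the first register, saturating at $K+1$, followed by $T$ steps that update the second register like the counter above, with resets copied from the first. Each kind of step, and the final answer, is computed by a Boolean circuit of size $O(\log K)$. The sequence of steps does not depend on the contents of the registers, so the loop pebbles can traverse it backwards.

The automaton guesses the answer and branches universally. One branch continues with the guess. The other moves the loop pebbles to the last step and verifies the guess. Its state holds a gate and a claimed value, and it descends through the circuit by existential and universal choices. On reaching an input bit, it continues from the corresponding output gate of the preceding step. When there is no preceding step, it accepts if and only if the claimed value is $0$. This takes $O(\log K)=O(\log\log N)$ states.
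\end{proof}

Thus, extending Lemma~\ref{l:main} to multiplication of positions, or improving either bound of Theorem~\ref{t:states} by an unbounded factor for every $k$, would prove $\NC\neq\NL$.

\end{document}
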